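\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,dsfont}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large \bf Exact logarithmic asymptotics for the extraction of\\[0.2cm]
common random bits from an arbitrary source}\\
\vspace{0.8cm}
{\bf Abstract:}\ \parbox[t]{10.cm}{\small
Several players observe correlated i.i.d.\ data and try to output the same $k$ uniform random bits without communicating. We determine the logarithmic asymptotics of the optimal agreement probability for every source, on arbitrary alphabets. For hypercontractive sources the decay is exponential. For all other sources, we prove that protocols built on product sets are asymptotically optimal, which gives a single-letter formula. For instance, Poisson variables with correlation $\rho$ lead to the probability $\rho^{(1+o(1))k/\log_2k}$. We also obtain two-sided bounds whose constants do not depend on the alphabets.}
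\end{center}
\vspace{0.4cm}
\noindent{\bf AMS Subj. Classification:} 60F10, 60E15, 94A15\\
{\bf Key words and phrases:} Common randomness; Agreement distillation; Hypercontractivity; Small-set expansion; Large deviations

\section{Introduction}

Let $X=(X^1,\ldots,X^d)$, $X_1,X_2,\ldots$ be i.i.d.\ random elements of a product $\X=\X_1\times\cdots\times\X_d$ of $d\geq2$ measurable spaces. Their law $P$ is called the source, and $\mu_j$ is the law of $X^j$. There are $d$ players, who cannot communicate. Player $j$ sees $(X_1^j,\ldots,X_n^j)$, may toss private coins, and must output a string which is uniformly distributed on $\{0,1\}^k$. Let $\alpha(k)$ be the supremum, over $n$ and over all such protocols, of the probability that the $d$ outputs coincide. This paper describes the behaviour of $\log\alpha(k)$ as $k\to\infty$, for every source.\\

We start with a reminder on hypercontractivity. Let $\Lambda$ be the set of $\lambda\in[0,\infty)^d$ such that
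\begin{equation}\label{hyp}
\E\prod_{j=1}^df_j(X^j)^{\lambda_j}\leq\prod_{j=1}^d\left(\E f_j(X^j)\right)^{\lambda_j}
\end{equation}
for all bounded measurable $f_j\geq0$ (with $0^0=1$), and set
\[
\kappa=\sup_{\lambda\in\Lambda}\ (\lambda_1+\cdots+\lambda_d)-1.
\]
H\"older's inequality gives $\kappa\geq0$, and the source is called hypercontractive if $\kappa>0$. For $d=2$, this means that $f\mapsto\E[f(X^1)\mid X^2]$ is a contraction from $L^p$ into $L^q$ for some $q>p\geq1$.\\

The extraction of common bits goes back to G\'acs and K\"orner \cite{GK} and to Witsenhausen \cite{Wi}. Ahlswede and G\'acs \cite{AG} linked the joint probability of two rare sets to hypercontractivity, for finite alphabets. For two uniform bits which differ with probability $\eps<1/2$, Bogdanov and Mossel \cite{BM} proved that $\alpha(k)$ equals $2^{-k\eps/(1-\eps)}$ up to a polynomial factor, and they asked how much common randomness can be extracted from other sources. Chan, Mossel and Neeman \cite{CMN} treated the symmetric channel on a large finite alphabet. For related bounds, and for protocols with communication, see Kamath and Anantharam \cite{KA}, Guruswami and Radhakrishnan \cite{GR} and the survey \cite{STW}. Yu \cite{Yu} obtained sharp nonlinear forms of \eqref{hyp} on Polish spaces; his exponents are measured on the scale of the sample size $n$, which is unlimited here. Our first goal is to answer the question of Bogdanov and Mossel for all sources and any number of players.\\

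The upper bounds of \cite{BM,CMN} are obtained by passing \eqref{hyp} to the product measure, which gives $\alpha(k)\leq2^{-\kappa k}$. This says nothing when $\kappa=0$, and that case contains very natural sources, such as correlated Poisson variables (Surgailis \cite{Su}) or Gaussian pairs with a random correlation (see Hormozi and Zhu \cite{HZ}). Substitutes for \eqref{hyp} exist in special settings. Nourdin, Peccati and Yang \cite{NPY} handle a class of monotone Poisson functionals. For the noise which resamples coordinates, Keevash, Lifshitz, Long and Minzer \cite{KLLM} show that a small set with poor expansion has increased density on a subcube. To our knowledge, even the order of $\log\alpha(k)$ was unknown for the Poisson source.

We do not look for a functional inequality. We condition the sample on a rare event recognized by the players, and reveal the observations one at a time. The probability of the event is then a martingale, and each player has a martingale of his own. When $\kappa=0$, the growth of these martingales comes essentially from a few large jumps, which they make together. Each jump singles out a subset of $\X$, and the product of these subsets performs almost as well as the original event. More precisely, set
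\begin{equation}\label{rate}
\psi_\times(t)=\inf\left\{\max_{j\leq d}\sum_{i=1}^m\log\frac{\mu_j(A_{ij})}{P(A_{i1}\times\cdots\times A_{id})}\ :\ \max_{j\leq d}\prod_{i=1}^m\mu_j(A_{ij})\leq e^{-t}\right\},
\end{equation}
where the infimum runs over $m$ and over measurable sets $A_{ij}\subset\X_j$ for which the denominators are positive. This function involves the law of a single observation only. We prove that every source which is not hypercontractive satisfies
\[
\log\frac1{\alpha(k)}=(1+o(1))\,\psi_\times(k\log2)+O(1).
\]

Our second goal is to give bounds which are uniform in the source, and thus remain meaningful when the alphabets grow with $k$. We show that $1+\log(1/\alpha(k))$ is comparable to an explicit single-letter quantity, with constants which depend only on $d$ and on a spectral gap.\\

Section 2 contains the statements and three examples. All proofs are gathered in Section 3.

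\section{Assumptions and Main Results}

The notations below are in force throughout.
\begin{itemize}
\item $P^n$ and $\mu_j^n$ are product measures, and $t_k=k\log2$.
\item An $n$-box is a set
\[
R=\left\{(x_1,\ldots,x_n)\in\X^n:\ (x_1^j,\ldots,x_n^j)\in A_j\ \mbox{for all }j\right\}
\]
with $P^n(R)>0$. The measurable sets $A_j\subset\X_j^n$ are its sides.
\item The rarity $\sigma$ and the losses $u_j$, $w$ of a box are
\[
\sigma(R)=\min_j\log\frac1{\mu_j^n(A_j)},\qquad u_j(R)=\log\frac{\mu_j^n(A_j)}{P^n(R)}\geq0,\qquad w(R)=\max_ju_j(R).
\]
Thus $P^n(R)=e^{-\sigma(R)-w(R)}$.
\item $R\otimes R'$ is the box with sides $A_j\times A_j'$. Under this operation, each $u_j$ is additive and $\sigma$ is superadditive. A product box is a product of finitely many $1$-boxes; the empty product has $\sigma=w=0$.
\item $C$ and $c$ are positive constants which depend only on $d$ and may change from line to line.
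\end{itemize}

Section 2.1 deals with a fixed source, and Section 2.2 with estimates which are uniform in the source.

\subsection{Exact asymptotics of the agreement probability}

Our only assumption excludes players who observe nothing.
\begin{description}
\item (A1) For each $j$, there is a measurable $B_j\subset\X_j$ with $0<\mu_j(B_j)<1$.
\end{description}
The spectral gap $\gamma$ of the source is the largest constant such that
\begin{equation}\label{gap}
\gamma\,\mathrm{Var}\,g(X)\leq\sum_{j=1}^d\E\left(g(X)-\E[g(X)\mid X^j]\right)^2\qquad\mbox{for all }g\in L^2(P).
\end{equation}

\paragraph{Comments.}
\begin{itemize}
\item Under (A1), $0\leq\gamma\leq d$.
\item If $X^1$ and $X^2$ have maximal correlation $\rho$, then $\gamma\geq1-\rho$. Indeed, let $g$ be centred, $g_j=\E[g\mid X^j]$ and $N=\|g_1\|^2+\|g_2\|^2$, with norms in $L^2(P)$. Then $N=\langle g,g_1+g_2\rangle\leq\|g\|\sqrt{(1+\rho)N}$. Hence the first two terms of the sum in \eqref{gap} add up to $2\|g\|^2-N\geq(1-\rho)\|g\|^2$.
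\end{itemize}

We need three rate functions. They are the infimum of $w(R)$ under the constraint $\sigma(R)\geq t$, taken over all boxes for $\psi(t)$, over product boxes for $\psi_\times(t)$, and over $1$-boxes for $\psi_1(t)$, with $\inf\emptyset=\infty$. This agrees with \eqref{rate}. All three vanish for $t\leq0$.

\begin{prop}\label{prop}
Let (A1) hold.
\begin{description}
\item (i) The functions $\psi\leq\psi_\times\leq\psi_1$ are nondecreasing, $\psi$ and $\psi_\times$ are subadditive, and $\psi_\times(t)\leq(d-1)(t+1)$ for $t\geq0$.
\item (ii) If $\gamma=0$, then $\psi_\times$ vanishes identically.
\item (iii) $\lim_{t\to\infty}\psi(t)/t=\kappa$.
\end{description}
\end{prop}

\begin{theo}\label{main}\textbf{(Logarithmic asymptotics of the agreement probability)}\\
Under (A1), exactly one of the following cases occurs.
\begin{description}
\item (i) $\kappa>0$. Then $\log(1/\alpha(k))\sim\kappa t_k$.
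\item (ii) $\kappa=0$, $\gamma>0$ and $\lim_{t\to\infty}\psi_1(t)=\infty$. Then $\psi_\times(t)\to\infty$, $\psi_\times(t)=o(t)$, and
\[
\log\frac1{\alpha(k)}\sim\psi_\times(t_k).
\]
\item (iii) $\gamma=0$ or $\psi_1$ is bounded. Then $\psi_\times$ is bounded and $\inf_k\alpha(k)>0$.
\end{description}
\end{theo}

\paragraph{Comments.}
\begin{description}
\item 1) The main contribution is (ii), which requires no regularity of the source or of $\psi_\times$. Case (i) is known in substance \cite{AG,KA,Yu}, and the case $\gamma=0$ goes back to \cite{Wi} when $d=2$. We include short proofs of both.
\item 2) The conclusion of (ii) fails in case (i): for the binary source, the Hamming balls of \cite{BM} beat subcubes by an exponential factor.
\item 3) The theorem remains true if the outputs are only required to take each value with probability at most $2^{-k}$, as in the upper bounds of \cite{BM,CMN}.
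\item 4) Our protocol, given in Section 3.1, uses at least $2^k$ observations. We do not optimize the sample size, nor do we compute $\lim\alpha(k)$ in case (iii).
\end{description}

In regular cases, one factor suffices in \eqref{rate}. Let $\bar\psi_1(t)$ be the infimum of $d^{-1}\sum_ju_j(R)$ over the $1$-boxes with $\sigma(R)\geq t$, so that $\bar\psi_1\leq\psi_1$. Call a positive function $\phi$, defined on a half-line, admissible if $\phi(t)$ is nondecreasing and tends to $\infty$, while $\phi(t)/t$ is nonincreasing and tends to $0$.

\begin{cor}\label{cor}
Let (A1) hold and $\gamma>0$. If $\bar\psi_1(t)\sim\psi_1(t)\sim\phi(t)$ for an admissible $\phi$, then $\log(1/\alpha(k))\sim\phi(t_k)$.
\end{cor}

\paragraph{Example 1: Poisson source.}
Let $X^j=N_0+N_j$, where $N_0,\ldots,N_d$ are independent Poisson variables, $N_0$ with mean $\rho\theta$ and the others with mean $(1-\rho)\theta$, for $\theta>0$ and $0<\rho<1$. Whatever $d$ and $\theta$,
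\[
\alpha(k)=\rho^{(1+o(1))k/\log_2k}.
\]
By contrast, two uniform bits with the same correlation give $2^{-k(1-\rho)/(1+\rho)+o(k)}$.

\paragraph{Example 2: Gaussian source with random correlation.}
Let $d=2$ and let $\varrho$ be a random variable in $[0,1)$ with essential supremum $1$. Given $\varrho$, let $X^1,X^2$ be jointly Gaussian, standard, with correlation $\varrho$. The value of $\varrho$ is drawn afresh for each observation and is not observed. Then
\[
\alpha(k)=\left(\E\,2^{-k(1-\varrho)/(1+\varrho)}\right)^{1+o(1)}.
\]
In particular, $\alpha(k)=k^{-1+o(1)}$ when $\varrho$ is uniform.

\paragraph{Example 3: Prescribed rate.}
For every $d$ and every admissible $\phi$, there is a source on countable alphabets for which $\log(1/\alpha(k))\sim\phi(t_k)$.

\subsection{Estimates which are uniform in the source}

Theorem \ref{main} rests on the following result, whose constant depends neither on $n$ nor on the source.

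\begin{theo}\label{struct}\textbf{(Replacement of a box by a product box)}\\
Let (A1) hold and $\gamma>0$. Let $R$ be an $n$-box, $W=(1+w(R))/\gamma$, $s\geq1$ an integer and $\eta\in(0,1]$. There exist $1$-boxes $R_1,\ldots,R_m$, with $0\leq m\leq CW$ and $\sigma(R_i)\geq s$ for all $i$, such that
\begin{eqnarray}
\sum_{i=1}^m\sigma(R_i)&\geq&\sigma(R)-CsW,\label{s1}\\
\sum_{i=1}^mu_j(R_i)&\leq&u_j(R)+C\left(1+\eta W+m\log\frac e\eta\right)\qquad\mbox{for all }j.\label{s2}
\end{eqnarray}
\end{theo}

For $t\geq1$, set
\[
\Psi(t)=\min\left\{t,\ \inf_{1\leq s\leq t}\frac ts\,\big(1+\psi_1(s)\big)\right\}.
\]

\begin{theo}\label{unif}\textbf{(Order of the exponent)}\\
Under (A1), for all $t\geq1$ and all $k$ with $2^k\geq2d$,
\[
c\gamma\,\Psi(t)\leq1+\psi(t)\leq C\,\Psi(t),\qquad c\gamma\,\Psi(t_k)\leq1+\log\frac1{\alpha(k)}\leq C\,\Psi(t_k).
\]
\end{theo}

For the symmetric channel on $q\geq3$ letters with a fixed noise level, $\Psi(t)$ is of order $1+t/\log q$, in agreement with \cite{CMN}.

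\section{Proofs}

We begin with two lemmas. The first one reduces protocols to boxes. A reduction of this kind is made in \cite{BM,CMN} by translating a set. No translations are available here, so we use independent blocks of observations, as in correlated sampling \cite{Br}.

\begin{lem}\label{red}\textbf{(Protocols and boxes)}\\
If (A1) holds and $2^k\geq2d$, then $\left|\log(1/\alpha(k))-\psi(t_k)\right|\leq4d$.
\end{lem}

The second one controls a single step of the martingales. Set $\chi(b)=b+e^{-b}-1\geq0$.

\begin{lem}\label{step}\textbf{(One-step estimates)}\\
Let (A1) hold and $\gamma>0$. Let $h,f^1,\ldots,f^d$ be bounded probability densities with respect to $P$, where $f^j$ depends only on $x^j$ and $h$ is bounded by a multiple of $f^j$. Let $Y$ have law $hP$, and set
\[
\ell=\log h(Y),\qquad b^j=\log\frac{h(Y)}{f^j(Y)},\qquad G=\frac1\gamma\sum_{j=1}^d\E\,b^j.
\]
Then $G\geq0$ and, for all $j$,
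\begin{eqnarray}
&&\E\,e^{-b^j}\leq1,\qquad\E\exp\left(\ell\,\mathds{1}_{\{\ell<1\}}\right)\leq e^{CG},\label{e1}\\
&&\mathbb{P}[\ell\geq1]+\E\,\chi(b^j)+\int_{\{f^j\geq e\}}f^j\,dP\leq CG.\label{e2}
\end{eqnarray}
\end{lem}

The lemmas are established in Section 3.1 and Theorem \ref{struct} in Section 3.2. We deduce Theorem \ref{unif} in Section 3.3, then Theorem \ref{main} and Corollary \ref{cor} in Section 3.4. The examples are checked in Section 3.5. Proposition \ref{prop}, whose proof is independent of the rest, is left to Section 3.6.

\subsection{Proof of Lemmas \ref{red} and \ref{step}}
\subsubsection{Proof of Lemma \ref{red}}

Write $t=t_k$. Let $R$ be an $n$-box with $\sigma(R)\geq t$, and set $p=e^{-\sigma(R)}\leq2^{-k}\leq1/(2d)$. Let $M$ be the least multiple of $2^k$ which is at least $1/p$, so that $1\leq Mp\leq2$. The players use $M$ blocks of $n$ observations. Player $j$ picks uniformly at random one of the blocks in which his data fall in $A_j$, or one of all the blocks if there is none. He outputs its index modulo $2^k$.

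The blocks being exchangeable, each output is uniform. The players agree if one block lies in $R$ and no player's data fall in his side in any other block. Therefore
\[
\alpha(k)\geq MP^n(R)(1-dp)^{M-1}\geq\frac{P^n(R)}p\,e^{-2dpM}\geq e^{-w(R)-4d},
\]
which gives $\alpha(k)\geq e^{-\psi(t)-4d}$.

Conversely, we claim that measurable functions $\varphi_j:\X_j^n\to[0,1]$ with $\int\varphi_j\,d\mu_j^n\leq e^{-t}$ satisfy
\begin{equation}\label{soft}
\int\prod_j\varphi_j\,dP^n\leq e^{-\psi(t-1)}\max_j\int\varphi_j\,d\mu_j^n.
\end{equation}
Add $d$ disjoint blocks of $N$ observations. Let $V_j$ be the image, under the standard normal distribution function, of the standardized number of visits of $X^j_i$ to $B_j$ in the $j$th block. The $V_j$ are independent of each other and of the first $n$ observations. Their distribution functions converge uniformly to that of the uniform law as $N\to\infty$.

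Consider the set with sides $\{V_j\leq\varphi_j\}$. Its probability tends to the left-hand side of \eqref{soft}, which we may assume positive, and the probability of its $j$th side tends to $\int\varphi_j\,d\mu_j^n$. For large $N$ it is thus a box of rarity at least $t-1$, and \eqref{soft} follows from the definition of $\psi$.

Now take a protocol in which each player outputs each value with probability at most $e^{-t}$. Apply \eqref{soft} to the conditional probabilities that the players output $z$, given their data, and sum over $z$. The agreement probability is at most $de^{-\psi(t-1)}$. Since $\psi(t)\leq\psi(t-1)+2(d-1)$ by Proposition \ref{prop} (i), the lemma is proved. $\blacksquare$

\subsubsection{Proof of Lemma \ref{step}}

We have $\E e^{-b^j}=\int_{\{h>0\}}f^jdP\leq1$. As $b^j$ is bounded above, it is integrable. Set $K^j=\E b^j$. Then $\E\chi(b^j)\leq K^j$, and the inequality $\log y\geq2(1-y^{-1/2})$ gives
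\[
K^j\geq2-2\int\sqrt{hf^j}\,dP=\left\|\sqrt h-\sqrt{f^j}\right\|^2.
\]
In particular $0\leq K^j\leq\gamma G\leq dG$.

Set $H=\|\sqrt h-1\|^2$ and $r=\int\sqrt h\,dP\leq1$. A conditional expectation is an orthogonal projection, so \eqref{gap} yields
\[
H=2(1-r)\leq2(1-r^2)=2\,\mathrm{Var}_P\sqrt h\leq\frac2\gamma\sum_j\left\|\sqrt h-\sqrt{f^j}\right\|^2\leq2G.
\]
It follows that $\|\sqrt{f^j}-1\|^2\leq2H+2K^j\leq CG$. Since $y\leq7(\sqrt y-1)^2$ for $y\geq e$, we obtain \eqref{e2}.

Finally, $\int_{\{h<e\}}(h-1)\,dP=-\int_{\{h\geq e\}}(h-1)\,dP\leq0$, so that
\[
\E\exp\left(\ell\,\mathds{1}_{\{\ell<1\}}\right)=1+\int_{\{h<e\}}h(h-1)\,dP\leq1+\int_{\{h<e\}}(h-1)^2dP\leq1+8H,
\]
which completes the proof of \eqref{e1}. $\blacksquare$

\subsection{Proof of Theorem \ref{struct}}

Conditioning on the set and revealing the coordinates in turn is a device of Marton \cite{Ma}. Controlling the jumps of a density process through Hellinger distances is classical, see \cite[Chapter IV]{JS}. In this proof, probabilities and expectations refer to $P^n(\,\cdot\mid R)$, and $\E_{i-1}$ is the conditional expectation given $X_1,\ldots,X_{i-1}$. Note that $W\geq1/d$.

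\subsubsection{The martingales}

For $0\leq i\leq n$, set
\[
Z_i(x_1,\ldots,x_i)=\frac{P^n(R\mid x_1,\ldots,x_i)}{P^n(R)},\qquad Z_i^j(x_1,\ldots,x_i)=\frac{\mu_j^n(A_j\mid x_1^j,\ldots,x_i^j)}{\mu_j^n(A_j)},
\]
where the numerators are the measures of the corresponding sections. These functions are measurable and bounded, and $Z_i\leq e^{u_j(R)}Z_i^j$. Moreover, $Z_i$ is the density of $(X_1,\ldots,X_i)$ with respect to $P^i$. So $Z_i$ and $Z_i^j$ are almost surely positive, with integrable logarithms. Define
\[
h_i(y)=\frac{Z_i(X_1,\ldots,X_{i-1},y)}{Z_{i-1}(X_1,\ldots,X_{i-1})},\qquad f_i^j(y)=\frac{Z_i^j(X_1,\ldots,X_{i-1},y)}{Z_{i-1}^j(X_1,\ldots,X_{i-1})}.
\]
Given the past, these functions satisfy the assumptions of Lemma \ref{step}, and $X_i$ has law $h_iP$. Let $\ell_i$, $b_i^j$ and $G_i$ be the quantities of that lemma, and set
\[
a_i^j=\ell_i-b_i^j=\log f_i^j(X_i),\qquad\beta_i=1+\sum_j|b_i^j|.
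\]
The sums over $i$ telescope. Almost surely,
\begin{equation}\label{tel}
\sum_{i=1}^n\ell_i=\sigma(R)+w(R),\qquad\sum_{i=1}^nb_i^j=u_j(R).
\end{equation}
Taking expectations in the second identity gives
\begin{equation}\label{budget}
\E\sum_{i=1}^nG_i=\frac1\gamma\sum_ju_j(R)\leq dW.
\end{equation}

\subsubsection{The box attached to a large jump}

Set
\[
J=\{i:\ \ell_i\geq1\},\qquad I=\{i:\ \min(\ell_i,a_i^1,\ldots,a_i^d)\geq s\}\subset J,\qquad m=|I|.
\]
Fix $i$ and the past. For a vector $\mathbf{c}=(c_0,c_1,\ldots,c_d)$ of integers, all at least $s$, define
\begin{eqnarray*}
&&D^j(c_j)=\{y^j\in\X_j:\ e^{c_j}\leq f_i^j<e^{c_j+1}\},\qquad F^j(c_j)=\int_{D^j(c_j)}f_i^j\,d\mu_j\leq1,\\
&&D(\mathbf{c})=\prod_{j=1}^dD^j(c_j),\qquad q(\mathbf{c})=\int_{D(\mathbf{c})\cap\{e^{c_0}\leq h_i<e^{c_0+1}\}}h_i\,dP.
\end{eqnarray*}
Then
\begin{equation}\label{cell}
\mu_j\big(D^j(c_j)\big)\leq e^{-c_j}F^j(c_j),\qquad P\big(D(\mathbf{c})\big)\geq e^{-c_0-1}q(\mathbf{c}).
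\end{equation}
When $i\in I$, let $\mathbf{c}_i=(\lfloor\ell_i\rfloor,\lfloor a_i^1\rfloor,\ldots,\lfloor a_i^d\rfloor)$. The conditional probability that $i\in I$ and $\mathbf{c}_i=\mathbf{c}$ is $q(\mathbf{c})$. Hence $q(\mathbf{c}_i)>0$ almost surely, and $R_i=D(\mathbf{c}_i)$ is a $1$-box. With
\[
\xi_i^j=\log\frac{F^j(\lfloor a_i^j\rfloor)}{q(\mathbf{c}_i)},
\]
we read from \eqref{cell} that
\begin{equation}\label{box}
\sigma(R_i)\geq\max\{s,\ \ell_i-\beta_i\},\qquad u_j(R_i)\leq b_i^j+2+\xi_i^j.
\end{equation}

To control $\xi_i^j$, introduce the weights
\[
\pi(\mathbf{c})=\prod_{j'=1}^d\frac\eta3\,e^{-\eta|c_0-c_{j'}|}.
\]
Once $c_j$ is fixed, the $d$ differences $c_0-c_{j'}$ determine $\mathbf{c}$. Since $\sum_{z\in\mathbb{Z}}e^{-\eta|z|}\leq3/\eta$, the weights of the vectors with a given $c_j$ add up to at most $1$. Set $v_i^j=\pi(\mathbf{c}_i)e^{\xi_i^j}$ if $i\in I$, and $v_i^j=0$ otherwise. By \eqref{e2},
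\begin{equation}\label{v}
\E_{i-1}v_i^j\leq\sum_{\mathbf{c}}\pi(\mathbf{c})F^j(c_j)\leq\int_{\{f_i^j\geq e\}}f_i^j\,dP\leq CG_i.
\end{equation}
We have $|\lfloor\ell_i\rfloor-\lfloor a_i^{j'}\rfloor|\leq|b_i^{j'}|+1$, and $\log y\leq y$. Thus, for $i\in I$,
\begin{equation}\label{xi}
\xi_i^j=\log\frac1{\eta\,\pi(\mathbf{c}_i)}+\log(\eta v_i^j)\leq C\log\frac e\eta+\eta\beta_i+\eta v_i^j.
\end{equation}

\subsubsection{Choice of a good sample}

Consider the nonnegative variable
\[
T=\sum_{i\in J}\beta_i+\sum_{i=1}^nG_i+\sum_{i=1}^n\sum_{j=1}^dv_i^j.
\]
As $|b|\leq1+\chi(b)$ for all real $b$, we have $\beta_i\mathds{1}_{\{i\in J\}}\leq(d+1)\mathds{1}_{\{i\in J\}}+\sum_j\chi(b_i^j)$. Therefore \eqref{e2}, \eqref{v} and \eqref{budget} give
\begin{equation}\label{m1}
\E\,T\leq CW.
\end{equation}
Next, each $G_i$ is a function of the past. Successive conditioning and \eqref{e1} give
\begin{equation}\label{m2}
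\E\exp\Big(\sum_{i\notin J}\ell_i-C\sum_{i=1}^nG_i\Big)\leq1.
\end{equation}
Finally, let $p_i$ be the conditional probability that $i\in I$. By the Cauchy--Schwarz inequality and \eqref{e1},
\[
\E_{i-1}\left[e^{-b_i^j/2}\,\mathds{1}_{\{i\notin I\}}+\tfrac12\,\mathds{1}_{\{i\in I\}}\right]\leq\sqrt{1-p_i}+\frac{p_i}2\leq1,
\]
so that, for each $j$,
\begin{equation}\label{m3}
\E\Big[2^{-m}\exp\Big(-\frac12\sum_{i\notin I}b_i^j\Big)\Big]\leq1.
\end{equation}
Apply Markov's inequality to \eqref{m1} with failure probability $1/4$, and to the $d+1$ bounds \eqref{m2} and \eqref{m3} with failure probability $1/(2d+2)$ each. With probability at least $1/4$,
\begin{equation}\label{good}
T\leq CW,\qquad\sum_{i\notin J}\ell_i\leq CW,\qquad\sum_{i\notin I}b_i^j\geq-2m-C\quad\mbox{for all }j.
\end{equation}

Fix a sample for which \eqref{good} and all the almost sure statements above hold. We show that the boxes $(R_i)_{i\in I}$ are as required. First, $m\leq T\leq CW$, and $\sigma(R_i)\geq s$ by \eqref{box}.

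If $i\in J\setminus I$, then $\ell_i<s$, or $a_i^j<s$ for some $j$. In both cases $\ell_i\leq s\beta_i$. By \eqref{box} and \eqref{tel},
\[
\sum_{i\in I}\sigma(R_i)\geq\sum_{i\in J}\ell_i-s\sum_{i\in J}\beta_i\geq\sigma(R)-\sum_{i\notin J}\ell_i-sT,
\]
and \eqref{s1} follows from \eqref{good}. Likewise, by \eqref{box}, \eqref{xi} and \eqref{tel},
\[
\sum_{i\in I}u_j(R_i)\leq u_j(R)-\sum_{i\notin I}b_i^j+Cm\log\frac e\eta+\eta T,
\]
and \eqref{good} gives \eqref{s2}. $\blacksquare$

\subsection{Proof of Theorem \ref{unif}}

By Lemma \ref{red}, $1+\psi(t_k)$ and $1+\log(1/\alpha(k))$ are within a factor $1+4d$ of each other, so it is enough to bound $\psi$. Proposition \ref{prop} (i) gives $\psi(t)\leq2(d-1)t$ and, for $1\leq s\leq t$,
\[
\psi(t)\leq\lceil t/s\rceil\psi_1(s)\leq\frac{2t}s\,\psi_1(s).
\]
Since $\Psi\geq1$, this is the upper bound.

For the lower bound we may assume $\gamma>0$. Take a box $R$ with $\sigma(R)\geq t$ and $w(R)\leq\psi(t)+1$, and apply Theorem \ref{struct} with $s=\eta=1$. As $W\leq2(1+\psi(t))/\gamma$, it suffices to show that $\Psi(t)\leq CW$.

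If $\sum_i\sigma(R_i)<t/2$, then \eqref{s1} gives $\Psi(t)\leq t\leq CW$. Otherwise, the numbers $s_i=\min\{\sigma(R_i),t\}$ lie in $[1,t]$ and add up to at least $t/2$. Moreover, $1+w(R_i)\geq1+\psi_1(s_i)\geq s_i\Psi(t)/t$. Summing over $i$ and using \eqref{s2}, we get
\[
\frac{\Psi(t)}2\leq m+\sum_j\sum_iu_j(R_i)\leq CW.\qquad\blacksquare
\]

\subsection{Proof of Theorem \ref{main} and Corollary \ref{cor}}

Both proofs use the following consequence of Theorem \ref{struct}.

\begin{lem}\label{near}
Let (A1) hold, with $\gamma>0$ and $\psi_1(t)\to\infty$, and let $\eps\in(0,1)$. For every large enough integer $s$, there is a constant $L=L(P,\eps,s)$ with the following property. For every $t>0$, there exist $1$-boxes $R_1,\ldots,R_m$ of rarity at least $s$ such that
\[
\sum_i\sigma(R_i)\geq t-L(1+\psi(t)),\qquad(1-\eps)\,w(R_1\otimes\cdots\otimes R_m)\leq(1+\eps)\psi(t)+L.
\]
\end{lem}

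\subsubsection{Proof of Lemma \ref{near}}

Let $C_0$ be the constant of Theorem \ref{struct}. Choose $\eta\in(0,1]$ with $C_0\eta\leq\eps\gamma$, and then $s$ so large that $\eps\psi_1(s)\geq dC_0\log(e/\eta)$. Apply the theorem to a box $R$ with $\sigma(R)\geq t$ and $w(R)\leq\psi(t)+1$. The first inequality follows from \eqref{s1}.

Set $U=w(R_1\otimes\cdots\otimes R_m)=\max_j\sum_iu_j(R_i)$. Each $R_i$ has $w(R_i)\geq\psi_1(s)$, and $\sum_iw(R_i)\leq dU$. Hence $C_0m\log(e/\eta)\leq\eps U$, and \eqref{s2} becomes
\[
U\leq w(R)+C_0+\eps(1+w(R))+\eps U.
\]
This gives the second inequality. $\blacksquare$

\subsubsection{Proof of Theorem \ref{main}}

By Lemma \ref{red}, we may replace $\log(1/\alpha(k))$ by $\psi(t_k)$. In case (iii), $\psi_\times$ and $\psi$ are bounded by Proposition \ref{prop}. So $\kappa=0$, and the nonincreasing sequence $\alpha(k)$ has a positive limit. As $\psi_1$ is monotone, the three cases are exclusive and exhaustive. Case (i) is Proposition \ref{prop} (iii).

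Consider case (ii). We have $\psi(t)=o(t)$ because $\kappa=0$. Splitting the infimum in $\Psi$ at $s=\sqrt t$ shows that $\Psi(t)\geq\min\{\sqrt t,\psi_1(\sqrt t)\}$, so $\psi(t)\to\infty$ by Theorem \ref{unif}.

Fix $\eps\in(0,1)$, take $L$ from Lemma \ref{near}, and set $x(t)=L(1+\psi(t))$. That lemma gives
\begin{equation}\label{shift}
(1-\eps)\,\psi_\times(t-x(t))\leq(1+\eps)\psi(t)+L.
\end{equation}
Since $x(t)=o(t)$, it follows first that $\psi_\times(t/2)=O(\psi(t))$, and hence that $\psi_\times(t)=o(t)$.

This in turn allows us to remove the shift in \eqref{shift}. As $x(t)\to\infty$, we have $\psi_\times(x(t))=o(x(t))=o(\psi(t))$. By subadditivity,
\[
\psi_\times(t)\leq\psi_\times(t-x(t))+\psi_\times(x(t))\leq\left(\frac{1+\eps}{1-\eps}+o(1)\right)\psi(t).
\]
Since $\eps$ is arbitrary and $\psi\leq\psi_\times$, we conclude that $\psi\sim\psi_\times$. $\blacksquare$

\subsubsection{Proof of Corollary \ref{cor}}

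We have $\psi\leq\psi_1\sim\phi$, so that $\psi(t)=o(t)$. Apply Lemma \ref{near} with $s$ so large that $\bar\psi_1\geq(1-\eps)\phi$ on $[s,\infty)$. Then $\Sigma=\sum_i\sigma(R_i)\geq t-o(t)$. By admissibility,
\[
w(R_1\otimes\cdots\otimes R_m)\geq\sum_i\frac1d\sum_ju_j(R_i)\geq(1-\eps)\sum_i\phi(\sigma(R_i))\geq(1-\eps)\phi(\Sigma),
\]
and $\phi(\Sigma)\geq(1-o(1))\phi(t)$. Thus $\liminf\psi/\phi\geq(1-\eps)^2/(1+\eps)$. Let $\eps\to0$ and apply Lemma \ref{red}. $\blacksquare$

\subsection{Proof of the statements of Examples 1--3}

In each case, we check the assumptions of Corollary \ref{cor}.

\subsubsection{Example 1}

The marginal law $\mu$ is Poisson with mean $\theta$. Given $X^1=x$, the variable $X^2$ is the sum of a binomial $(x,\rho)$ variable and an independent Poisson variable with mean $(1-\rho)\theta$. Hence
\begin{equation}\label{gen}
\E\left[z^{X^2}\mid X^1=x\right]=(1-\rho+\rho z)^xe^{(1-\rho)\theta(z-1)}.
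\end{equation}
So the conditional expectation operator maps $(1+v)^xe^{-\theta v}$, the generating function of the Charlier polynomials, to the same function at $\rho v$. Its eigenvalues in this orthogonal basis are $1,\rho,\rho^2,\ldots$, and therefore $\gamma\geq1-\rho$.

Let $r=r(t)$ be the least nonnegative integer with $\mu(\{r\})\leq e^{-t}$. By Stirling's formula, $r\sim t/\log t$. The box $\{r\}^d$ contains the event $\{N_0=r,\ N_1=\cdots=N_d=0\}$, so that $\psi_1(t)\leq r\log(1/\rho)+d\theta$.

Conversely, a $1$-box $R$ of rarity at least $t$ has all its sides in $[r,\infty)$. For $z>1$, the Cauchy--Schwarz inequality and \eqref{gen} give
\begin{eqnarray*}
P(R)&\leq&\left(\E\left[\mathds{1}_{A_1}(X^1)z^{X^2-X^1}\right]\E\left[\mathds{1}_{A_2}(X^2)z^{X^1-X^2}\right]\right)^{1/2}\\
&\leq&\left(\rho+\frac{1-\rho}z\right)^re^{\theta z}\sqrt{\mu(A_1)\mu(A_2)}.
\end{eqnarray*}
With $z=\sqrt r$, we obtain $(u_1(R)+u_2(R))/2\geq r\log(1/\rho)-O(\sqrt r)$. The same holds for every pair of players, and hence for $\bar\psi_1(t)$. The corollary applies with $\phi(t)=\log(1/\rho)\,t/\log t$. $\blacksquare$

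\subsubsection{Example 2}

Set $\zeta=(1-\varrho)/(1+\varrho)$ and $\phi(t)=-\log\E e^{-t\zeta}$. This function is concave and vanishes at $0$. It is admissible because $\zeta$ is positive with essential infimum $0$. The marginal law $\mu$ is standard normal. The maximal correlation of a Gaussian pair is its correlation, so that of the source is at most $\E\varrho<1$, and $\gamma>0$.

Nelson's inequality \cite{Ne} states that $\E f(X^1)g(X^2)\leq\|f\|_{1+\varrho}\|g\|_{1+\varrho}$ for a standard Gaussian pair with fixed correlation $\varrho\geq0$. Applying it conditionally on $\varrho$, we get, for a $1$-box $R$ of rarity at least $t$,
\[
P(R)\leq\E\big(\mu(A_1)\mu(A_2)\big)^{1/(1+\varrho)}\leq\sqrt{\mu(A_1)\mu(A_2)}\ \E e^{-t\zeta}.
\]
Thus $\bar\psi_1\geq\phi$.

Let $\bar\Phi$ be the standard normal tail. For $t>\log2$, define $r>0$ by $\bar\Phi(r)=e^{-t}$, so that $r^2\leq2t$. For each $\eps>0$ there is $c_\eps>0$ with $\bar\Phi(y)\geq c_\eps e^{-(1+\eps)y^2/2}$ for $y\geq0$. Arguing as in \cite{BM}, and then using Jensen's inequality,
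\[
\mathbb{P}[X^2>r\mid X^1>r]\geq\E\,\bar\Phi\big(r\sqrt\zeta\big)\geq c_\eps\,\E e^{-(1+\eps)t\zeta}\geq c_\eps e^{-(1+\eps)\phi(t)}.
\]
Hence $\psi_1\sim\bar\psi_1\sim\phi$. When $\varrho$ is uniform, $\E e^{-t\zeta}\sim2/t$. $\blacksquare$

\subsubsection{Example 3}

Here the constants may depend on $\phi$, which we may assume defined and admissible on $[1,\infty)$. Let $\nu$ and $\nu'$ be the laws on $\{1,2,\ldots\}$ with weights proportional to $e^{-x}$ and to $e^{-x-\phi(x)}$. Let $P$ be the average of $\nu^d$ and of the law of $(Z,\ldots,Z)$, where $Z$ has law $\nu'$. The marginal law $\mu$ has weights of order $e^{-x}$, and $P\geq c\mu^d$. Thus $\E(f(X^1)-g(X^2))^2\geq2c$ for centred $f,g$ of unit variance, and $\gamma\geq c$.

A $1$-box $R$ of rarity at least $t$ has its sides in $[t-C,\infty)$. For each $j$, it therefore satisfies
\[
P(R)\leq C\left(e^{-t}+e^{-\phi(t-C)}\right)\mu(A_j).
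\]
So $\bar\psi_1(t)\geq(1-o(1))\phi(t)$. The box $\{x\}^d$ with $x=\lceil t+C\rceil$ gives $\psi_1(t)\leq\phi(x)+C=(1+o(1))\phi(t)$. $\blacksquare$

\subsection{Proof of Proposition \ref{prop}}

\begin{description}
\item (i) Monotonicity and the ordering are clear, and subadditivity is obtained by taking products of boxes. Let $t>0$. Passing to complements, we may assume that $\mu_j(B_j)\geq1/2$. There is then an integer $m_j$ with $e^{-t}/2\leq\mu_j(B_j)^{m_j}\leq e^{-t}$. Take the product, over all $j$, of $m_j$ copies of the $1$-box $\{x^j\in B_j\}$. It has $\sigma\geq t$ and $w\leq(d-1)(t+\log2)$.

\item (ii) We use the level-set argument behind Cheeger's inequality. Let $\eps>0$ be such that $\delta=5d\eps<1/3$. As $\gamma=0$, there is a function $\varphi$ of variance $1$ with $\|\varphi-\varphi_j\|\leq\eps$ for all $j$, where $\varphi_j=\E[\varphi\mid X^j]$. After subtracting a median and possibly changing the sign, the positive part $g$ of $\varphi$ satisfies $P(g>0)\leq1/2$ and $\|g\|^2\geq1/2$. If $g_j$ is the positive part of $\varphi_j$, then
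\[
\int|g^2-g_j^2|\,dP\leq\eps(2\|g\|+\eps)\leq5\eps\int g^2dP.
\]
Write both sides as integrals over level sets. We find $y>0$ such that $S=\{g^2>y\}$ has positive probability and $\sum_jP(S\,\triangle\,\{g_j^2>y\})\leq\delta P(S)$. The $1$-box with sides $\{g_j^2>y\}$ then has
\[
\sigma\geq\log\frac32,\qquad w\leq\log\frac{1+\delta}{1-\delta}.
\]
Take the product of $\lceil t/\log(3/2)\rceil$ copies of it and let $\eps\to0$. This gives $\psi_\times(t)=0$.

\item (iii) By (i) and Fekete's lemma, $\psi(t)/t$ converges to $\kappa'=\inf_{t>0}\psi(t)/t$. If $\lambda\in\Lambda$, then \eqref{hyp} holds for $P^n$, as one sees by integrating one observation at a time. Applied to indicator functions, it gives $w(R)\geq(\sum_j\lambda_j-1)\sigma(R)$ for every box. Hence $\kappa'\geq\kappa$.

For the converse, attach to each box the vector $v(R)\in\mathbb{R}^d$ with coordinates
\[
v_j(R)=(1+\kappa')\log\frac1{\mu_j^n(A_j)}-\log\frac1{P^n(R)}.
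\]
Since $w(R)\geq\kappa'\sigma(R)$, none of these vectors lies in the open positive orthant. They form an additive semigroup, so their rational convex combinations avoid this orthant, and then so does their convex hull. By separation, there is a probability vector $p$ with $\sum_jp_jv_j(R)\leq0$ for every box. With $\lambda=(1+\kappa')p$, this reads
\begin{equation}\label{sets}
P^n(R)\leq\prod_j\mu_j^n(A_j)^{\lambda_j}.
\end{equation}
Now let $f_1,\ldots,f_d\geq0$ take at most $r$ values each. The function $\prod_{i\leq n}f_j(x_i^j)$ takes at most $(n+1)^r$ values. Splitting the integral according to these values and using \eqref{sets}, we get
\[
\Big(\E\prod_jf_j(X^j)^{\lambda_j}\Big)^n\leq(n+1)^{rd}\prod_j\left(\E f_j(X^j)\right)^{n\lambda_j}.
\]
Taking $n$th roots and letting $n\to\infty$ gives \eqref{hyp} for simple functions, and then for bounded functions by approximation. So $\lambda\in\Lambda$ and $\kappa\geq\kappa'$. $\blacksquare$
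\end{description}

\end{document}
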